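\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\er{\varepsilon}
\def\ph{\varphi}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\dd{\partial}
\def\div{\operatorname{div}}
\def\rot{\operatorname{rot}}
\def\Op{\operatorname{Op}}
\def\Lip{\operatorname{Lip}}
\def\diag{\operatorname{diag}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{The anisotropic periodic Maxwell operator\\ and elliptic systems with simple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic systems of any order in $\R^3$ with a constant principal part and periodic lower order terms. We prove that such a system has no eigenvalues if its complex characteristics are simple and its subprincipal coefficients are smooth. The lower order terms may be arbitrarily large. The assumption on the characteristics cannot be omitted. As a consequence, the spectrum is absolutely continuous for a class of birefringent Maxwell operators with arbitrary gyrotropy, and for a class of anisotropic elasticity operators. The method also applies to chiral media and to the spin--orbit Hamiltonian.
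\end{abstract}

\section*{Introduction}

A lossless electromagnetic medium in $\R^3$ is described by a positive definite Hermitian matrix function
\begin{equation}\label{01}
M(x)=\begin{pmatrix}\er(x)&\chi(x)\\ \chi(x)^*&\mu(x)\end{pmatrix}
\end{equation}
with $3\times3$ blocks: the permittivity $\er$, the permeability $\mu$ and the magnetoelectric coupling $\chi$. The Maxwell operator acts on pairs $U=(u,v)$ of electric and magnetic fields,
\begin{equation}\label{02}
{\cal M}U=M^{-1}\begin{pmatrix}i\rot v\\-i\rot u\end{pmatrix},
\qquad \div(\er u+\chi v)=\div(\chi^*u+\mu v)=0 .
\end{equation}
Let $M$ be periodic with respect to a lattice. Then $\cal M$ has no singular continuous spectrum (see \cite{Ku,FS}). So its spectrum is absolutely continuous exactly when no band degenerates into an eigenvalue.

For $\chi=0$ and smooth {\it scalar} $\er$, $\mu$, eigenvalues were excluded by A.~Morame \cite{Mo}. T.~A.~Suslina \cite{Su} weakened the smoothness assumptions and treated a layer. N.~Filonov and A.~Prokhorov \cite{FP} treated rectangular and circular cylinders, and pointed out that for matrix coefficients the problem is unsolved even in the whole space. With nonsmooth matrix coefficients eigenvalues do occur \cite{De}.

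These positive results rest on a reduction to the Schr\"odinger operator, around which most of the general theory is built. L.~Thomas \cite{Th} dealt with $-\Delta+V$, and A.~V.~Sobolev \cite{So} added a scalar magnetic potential; see \cite{Da} for less regular potentials. P.~Kuchment and S.~Levendorski\u\i\ \cite{KL} allowed a matrix $V$ and found an obstruction to treating general matrix terms of first order. For scalar second order operators with variable leading coefficients there are results under a symmetry or product assumption \cite{Fr,KU}, and for generic coefficients \cite{FH}. Operators of higher order can have eigenvalues, by an example of A.~Pli\'s \cite{Pl}; see \cite{Ku}.

We prove that in three dimensions the Laplacian can be replaced by any constant elliptic symbol with simple complex characteristics. The symbol may have any order and any size, and may be overdetermined. All smooth periodic lower order terms are admissible. For the Maxwell operator this covers media with
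$$
\re\er(x)=\alpha(x)\er_0,\qquad \re\mu(x)=\beta(x)\mu_0,
$$
where the constant matrices $\er_0$, $\mu_0$ are not proportional and the gyrotropic parts $\im\er$, $\im\mu$ are arbitrary. As far as we know, this is the first absolute continuity theorem for birefringent media modulated in all three directions with unrestricted contrast. The case of a general smooth matrix $M(x)$ is not settled here.

As in \cite{Th}, we look for one quasimomentum $\kappa+i\tau e$, $\tau\gg1$, at which the operator on the torus is injective. For the Laplacian one takes a rational direction $e$, and then the free symbol has a gap of order $\tau$. A general symbol has no such direction. We take $e$ Diophantine instead, uniformly along the characteristic curve. The oscillating part of the subprincipal symbol can then be removed up to an error of relative size $\tau^{-1}$. A suitable $\kappa$ keeps the dual lattice at a distance of order $\tau^{-1/2}$ from the zeros of the resulting symbol, and this is enough. Both steps use that the dimension is three.

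Localization in frequency and removal of first order terms by a $\bar\dd$-equation come from \cite{So,KL}; pseudodifferential conjugations of this kind go back to \cite{NU}. Choosing a complex frequency by averaging is familiar from \cite{Da,HT}. The example in Section 6 uses the switching technique of Cohen and Pli\'s, see \cite[\S13.6]{Ho}.

\section{Formulation of results}

Let $\Lambda\subset\R^3$ be a lattice, $\T=\R^3/\Lambda$, and let $\Lambda^*$ be the dual lattice, so that $e^{in\cdot x}$, $n\in\Lambda^*$, is the Fourier basis on $\T$. We write $D=-i\nabla$. The products $a\cdot b$ and $a\times b$ are bilinear on $\C^3$. Consider
\begin{equation}\label{11}
L=P(D)+\sum_{|\gamma|\le m-1}a_\gamma(x)D^\gamma .
\end{equation}
Here $P$ is an $N'\times N$ matrix of homogeneous polynomials of degree $m\ge1$, and $N'\ge N$. We assume that
\begin{equation}\label{12}
\ker P(\xi)=\{0\}\quad\text{for }\xi\in\R^3\setminus\{0\},
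\end{equation}
\begin{equation}\label{13}
a_\gamma\in C^8(\T)\ \text{ for }|\gamma|=m-1,\qquad a_\gamma\in L_\infty(\T)\ \text{ for }|\gamma|\le m-2 .
\end{equation}
All coefficients are complex matrices. Let $p$ be the greatest common divisor of the $N\times N$ minors of $P$; for $N'=N$ it is $\det P$. We say that $P$ has {\it simple characteristics} if $p$ has no repeated irreducible factor. The curve $p=0$ may be singular or reducible. Among square symbols of given order and size, this condition fails only on a proper algebraic subset.

Our main result is the following.

\begin{theorem}\label{t11}
Assume \eqref{12} and \eqref{13}, and let $P$ have simple characteristics. If $u\in H^m(\R^3,\C^N)$ and $Lu=0$, then $u=0$.

In particular, for $N'=N$ the operator $L$ with domain $H^m(\R^3,\C^N)$ has no eigenvalues. If it is self-adjoint, its spectrum is absolutely continuous.
\end{theorem}

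We define the Maxwell operator in the subspace $J\subset L_2(\R^3,\C^6,M\,dx)$ given by the two divergence conditions in \eqref{02}. It is self-adjoint on the domain $\{U\in J:\rot u,\rot v\in L_2\}$. Real and imaginary parts of matrices are taken entrywise.

\begin{theorem}\label{t12}
Let the matrix \eqref{01} be Hermitian, positive definite and of class $C^9(\T)$. The spectrum of $\cal M$ is absolutely continuous in each of the following cases.

a) $\re\er=\alpha(x)\er_0$, $\re\mu=\beta(x)\mu_0$ and $\chi^T=-\chi$. Here $\alpha$, $\beta$ are positive functions, and $\er_0$, $\mu_0$ are constant positive definite matrices which are not proportional.

b) The blocks $\er$, $\mu$, $\chi$ are scalar, and $e^{-i\theta}\chi(x)$ is real for some constant $\theta\in\R$.
\end{theorem}

Case b) includes chiral (Pasteur) media, $\theta=\pi/2$, and Tellegen media, $\theta=0$.

Next, let $C_{ijkl}=C_{klij}$ be a constant real tensor whose acoustic matrix $P(\xi)_{ik}=\sum_{j,l}C_{ijkl}\xi_j\xi_l$ is positive definite for real $\xi\ne0$.

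\begin{cor}\label{c13}
Suppose that $\det P(\xi)$ has no repeated factor. Let $a\in C^9(\T)$ and $\rho$ be positive, with $\rho,\rho^{-1}\in L_\infty(\T)$. Then the elasticity operator
$$
({\cal E}u)_i=-\rho^{-1}\sum_{j,k,l}\dd_j\left(a\,C_{ijkl}\,\dd_lu_k\right),\qquad u\in H^2(\R^3,\C^3),
$$
has absolutely continuous spectrum in $L_2(\R^3,\C^3,\rho\,dx)$.
\end{cor}

The assumption holds for all tensors outside a proper algebraic set. For instance, for a hexagonal crystal, in Voigt notation and with $r=\xi_1^2+\xi_2^2$, $s=\xi_3^2$,
$$
\det P=(c_{66}r+c_{44}s)\left(c_{11}c_{44}r^2+(c_{11}c_{33}-c_{13}^2-2c_{13}c_{44})rs+c_{33}c_{44}s^2\right),
$$
and it suffices that the three roots $r/s$ be distinct.

In Theorem \ref{t12} b) the characteristics are double, and the proof uses the structure of the lower order terms. The same applies to the next result, in which $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices.

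\begin{theorem}\label{t14}
Let $A\in C^8(\T,\R^3)$ and $W\in C^9(\T,\R)$, and let $V\in L_\infty(\T)$ be a Hermitian $2\times2$ matrix. Then the operator
$$
(D-A)^2+\sigma\cdot\big(\nabla W\times(D-A)\big)+V
$$
in $L_2(\R^3,\C^2)$ has absolutely continuous spectrum.
\end{theorem}

Without an assumption on the characteristics Theorem \ref{t11} is false, even for a perturbation by a potential.

\begin{theorem}\label{t15}
For every $k\in\mathbb N$ there is a self-adjoint second order elliptic system $P(D)+V(x)$ in $\R^3$, with a constant principal part and a periodic matrix $V\in C^k$, which has a compactly supported eigenfunction.
\end{theorem}

\begin{rem}
The smoothness in \eqref{13} is chosen to keep the proof short. For the magnetic Schr\"odinger operator and the isotropic Maxwell operator less is required \cite{Da,Su}. Our results do not cover isotropic elasticity, nor general gyrotropic media with proportional $\er_0$ and $\mu_0$.
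\end{rem}

\section{Lemmas}

We shall use the following fact from \cite{FS}. A direct integral of a real analytic family of self-adjoint operators with compact resolvents has no singular continuous spectrum. After the Floquet transform it applies to the self-adjoint operators in Theorem \ref{t11}, Corollary \ref{c13} and Theorem \ref{t14}. The Maxwell operator is discussed in Section 5.

For $k\in\C^3$ let $L(k):H^m(\T)\to L_2(\T)$ be the operator \eqref{11} with $D+k$ in place of $D$. The first lemma is the argument of Thomas, in a form that allows $N'>N$.

\begin{lemma}\label{l21}
If $L(k_0)$ is injective for some $k_0\in\C^3$, then $L$ is injective on $H^m(\R^3)$.
\end{lemma}

\begin{proof}
By ellipticity $L(k_0)$ has closed range, so it has a bounded left inverse $E$. The operator $EL(k)-I=E(L(k)-L(k_0))$ is polynomial in $k$ and factors through the embedding $H^m(\T)\subset H^{m-1}(\T)$. Hence it belongs to the Schatten class $S_4$. The regularized determinant $\det_4EL(k)$ is entire and equals one at $k_0$. Therefore $L(k)$ is injective for almost all real $k$. If $Lu=0$, the Floquet transform of $u$ lies in $\ker L(k)$ for almost all real $k$, and so $u=0$.
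\end{proof}

The next lemma provides the imaginary direction.

\begin{lemma}\label{l22}
Let $p$ be a homogeneous polynomial on $\C^3$ without repeated factors and without zeros in $\R^3\setminus\{0\}$. For $e\in S^2$ put
$$
\Gamma_e=\{\xi\in\R^3:\ p(\xi+ie)=0\}.
$$
This set is compact. For almost every $e$ there is $c>0$ such that, for all $\zeta\in\Gamma_e+ie$, the vectors $\re\nabla p(\zeta)$ and $\im\nabla p(\zeta)$ are linearly independent and
\begin{equation}\label{21}
|\nabla p(\zeta)\cdot n|\ge c\,|n|^{-5/2},\qquad n\in\Lambda^*\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $p$ is not constant. Compactness follows from the bound $|p(\xi+ie)|\ge c|\xi|^{\deg p}$ for large real $\xi$.

1) Let ${\cal C}\subset\C P^2$ be the curve $p=0$. It has no real points. It therefore contains no line, since every line in $\C P^2$ has a real point. For $[\zeta]\in\cal C$ the vectors $\re\zeta$, $\im\zeta$ span a plane $\Pi(\zeta)\subset\R^3$, which depends only on $[\zeta]$. If $\zeta\in\Gamma_e+ie$, then $e\in\Pi(\zeta)$. Thus any given countable subset of $\cal C$ is avoided by $\Gamma_e+ie$ for almost every $e$.

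Since $p$ has no repeated factors, $\nabla p$ vanishes at only finitely many points of $\cal C$. Near any other point take a holomorphic local parametrization $\zeta(t)$ and put $v(t)=\nabla p(\zeta(t))$. We have $v\cdot\zeta=v\cdot\zeta'=0$, whence $v'\cdot\zeta=0$. So $v\times v'$ is a multiple of $\zeta$. If $v\times v'$ vanished identically, the direction of $v$ would be constant and $\cal C$ would contain a line. Hence the set ${\cal C}_0$ of points with $v\times v'\ne0$ has countable complement in $\cal C$. On ${\cal C}_0$,
\begin{equation}\label{22}
v\times v'\ \text{ is not a complex multiple of a real vector.}
\end{equation}

2) Consider the points of ${\cal C}_0$ at which $v$ is a complex multiple of a real vector. Suppose that such points $t_j\ne t_0$ converge to a point $t_0$ of ${\cal C}_0$. Divide $v$ by one of its components which is nonzero at $t_0$; this preserves \eqref{22}. Now $v(t_j)$ and $v(t_0)$ are real. A subsequence of the real vectors $(v(t_j)-v(t_0))/|t_j-t_0|$ tends to a nonzero multiple of $v'(t_0)$, contrary to \eqref{22}. So these points form a countable set. This proves the claim on linear independence.

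3) Cover ${\cal C}_0$ by countably many pieces $\{[\zeta(t)]:|t|<1\}$, where each parametrization is defined near $|t|\le1$ and takes values in ${\cal C}_0$. Fix a piece. For $\nu\in S^2$ let $f_\nu(t)=v(t)\cdot\nu$. By \eqref{22}, $f_\nu$ and $f_\nu'$ have no common zero. By compactness,
$$
|f_\nu|+|f_\nu'|\ge c,\qquad |f_\nu''|\le C\qquad(|t|\le1,\ \nu\in S^2).
$$
Let $\delta$ be small. By Taylor's formula, the distance between two points of the set $\{|t|\le1:|f_\nu(t)|<\delta\}$ is either at most $C\delta$ or at least a fixed positive constant. So this set is covered by a bounded number of discs of radius $C\delta$. The plane $\Pi(\zeta(t))$ depends smoothly on $t$. Consequently the set
$$
\{e\in S^2:\ e\in\Pi(\zeta(t))\text{ and }|f_\nu(t)|<\delta\text{ for some }|t|\le1\}
$$
has area at most $C\delta$, uniformly in $\nu$.

Take $\nu=n/|n|$ and $\delta=|n|^{-7/2}$. These $\delta$ are summable over $\Lambda^*\setminus\{0\}$. By the Borel--Cantelli lemma, for almost every $e$ and all but finitely many $n$ we have
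$$
|v(t)\cdot n|\ge|n|^{-5/2}\quad\text{whenever } e\in\Pi(\zeta(t)),\ |t|\le1 .
$$
Letting $\delta\to0$ with $n$ fixed, we also see that for almost every $e$ none of the numbers $v(t)\cdot n$, $n\ne0$, vanishes at such $t$.

Discard the exceptional $e$ for all the pieces. The image of the compact set $\Gamma_e+ie$ in ${\cal C}_0$ is covered by finitely many pieces. Its points have the form $w\zeta(t)$ with $|w|$ bounded above and below. This gives \eqref{21} for all but finitely many $n$. For the remaining $n$ it follows by compactness.
\end{proof}

We need an elementary symbol calculus. For $\Omega\subset\R^3$ let ${\cal S}(\Omega)$ consist of the matrix functions $a(x,\xi)=\sum_{n\in\Lambda^*}a_n(\xi)e^{in\cdot x}$, $\xi\in\Omega$, such that
$$
\sum_n\Big((1+|n|)^2\sup_\Omega|a_n|+\Lip_\Omega a_n\Big)<\infty .
$$
This norm is complete and submultiplicative. Given $0<h\le1$ and $\kappa\in\R^3$, put $X=h(\Lambda^*+\kappa)$. On $\ell_2(X)$ define
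$$
(\Op(a)u)(\xi)=\sum_na_n(\xi-hn)\,u(\xi-hn).
$$
A symbol independent of $x$ acts by multiplication. All estimates below are uniform in $h$ and $\kappa$.

\begin{lemma}\label{l23}
Let $a,b\in{\cal S}(\R^3)$, and let $z\in C_0^\infty(\R^3)$ be a scalar function of $\xi$. Then, in the operator norm, $\Op(a)=O(1)$ and
$$
\Op(a)\Op(b)=\Op(ab)+O(h),
$$
$$
z\Op(a)-\Op(a)z=h\Op(\nabla z\cdot D_xa)+O(h^2).
$$
\end{lemma}

\begin{proof}
We have $\|\Op(a)\|\le\sum_n\sup|a_n|$. The first remainder does not exceed $h\sum_n\Lip a_n\sum_l|l|\sup|b_l|$. For the second use $z(\xi+hn)-z(\xi)=h\nabla z(\xi)\cdot n+O(h^2|n|^2)$.
\end{proof}

\begin{lemma}\label{l24}
Let $e$ satisfy \eqref{21}, let $z(\xi)=p(\xi+ie)$, and let $\Omega\subset\Gamma_e$. Let $g(x,\xi)$ be a finite sum of products of a scalar function from $C^8(\T)$ and a Lipschitz function on $\Omega$. Denote its mean over $\T$ by $g_0(\xi)$. Then the equation
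$$
\nabla z\cdot D_x\ph=g-g_0
$$
has a solution $\ph\in{\cal S}(\Omega)$. Moreover, $e^{\pm\ph}\in{\cal S}(\Omega)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\sum(1+|n|)^6(\sup|g_n|+\Lip g_n)<\infty$. Put $\ph_0=0$ and $\ph_n=g_n/(\nabla z\cdot n)$ for $n\ne0$. By \eqref{21}, the function $(\nabla z\cdot n)^{-1}$ is $O(|n|^{5/2})$ on $\Omega$, and its Lipschitz constant is $O(|n|^6)$. Thus $\ph\in{\cal S}(\Omega)$. The exponential series converges in this algebra.
\end{proof}

\section{Injectivity at a complex quasimomentum}

In this section we assume only \eqref{12} and \eqref{13}. Fix $e\in S^2$ and write
$$
P_e(\xi)=P(\xi+ie),\qquad Q(x,\xi)=\sum_{|\gamma|=m-1}a_\gamma(x)(\xi+ie)^\gamma .
$$
The set $\Gamma=\{\xi\in\R^3:\ker P_e(\xi)\ne\{0\}\}$ is compact by \eqref{12}.

\begin{theorem}\label{t31}
Suppose that every point of $\Gamma$ has a neighbourhood $\cal O$ with the following properties.

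1) $\Gamma\cap\cal O$ is the zero set of a smooth function $z:{\cal O}\to\C$ for which $\nabla\re z$ and $\nabla\im z$ are linearly independent.

2) There are smooth matrix functions $F$, $G$, $H$, $K$ on $\cal O$ such that
\begin{equation}\label{31}
FP_e=zK,\qquad GK+HP_e=I_N .
\end{equation}

3) For the square matrix $B=FQG$ there are a bounded Lipschitz diagonal matrix $b(\xi)$ and a symbol $T$ with $T,T^{-1}\in{\cal S}(\Gamma\cap{\cal O})$ such that
\begin{equation}\label{32}
\nabla z\cdot D_xT-TB+bT=0,\qquad x\in\T,\ \xi\in\Gamma\cap\cal O .
\end{equation}
Then for each sufficiently small $h>0$ there is $\kappa\in\R^3$ such that $L(\kappa+ih^{-1}e)$ is injective.
\end{theorem}

\begin{proof}
{\it Step 1: coordinates.} Complete $\re z$, $\im z$ to a coordinate system by a real function $s$ vanishing at the given point. Shrink $\cal O$ to a small coordinate cylinder $\{|z|<\delta,\ |s|<\delta\}$, so that all the data are defined on its closure. Extend $z,s,F,G,H,K$ from $\overline{\cal O}$ to functions in $C_0^\infty(\R^3)$.

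Let $\pi(\xi)$ be the point of the arc $\Gamma\cap\overline{\cal O}$ whose $s$-coordinate is the number in $[-\delta,\delta]$ closest to $s(\xi)$. The map $\pi$ is a Lipschitz retraction of $\R^3$ onto this arc, and
\begin{equation}\label{33}
|\xi-\pi(\xi)|\le C|z(\xi)|,\qquad \xi\in\cal O .
\end{equation}
Extend $T$ and $b$ from the arc by composing with $\pi$. Then $T^{\pm1},b\in{\cal S}(\R^3)$.

Cover $\Gamma$ by finitely many such cylinders ${\cal O}_j$. Choose $\eta_j\in C_0^\infty({\cal O}_j)$ with $\sum\eta_j=1$ near $\Gamma$.

{\it Step 2: the choice of $\kappa$.} Let $Z$ be the union of the sets
$$
\{\xi\in{\cal O}:\ |z(\xi)+hb_{ll}(\xi)|<c_0h^{3/2}\}
$$
over all the cylinders ${\cal O}={\cal O}_j$ and all $l$. In a cylinder $b$ depends on $s$ only. So for fixed $s$ the inequality confines $z$ to a disc of radius $c_0h^{3/2}$, and $|Z|\le Cc_0^2h^3$.

The mean number of points of $X=h(\Lambda^*+\kappa)$ in $Z$, as $\kappa$ runs over $\R^3/\Lambda^*$, equals $|Z|/(h^3|\R^3/\Lambda^*|)$. It is less than one if $c_0$ is a small constant. Fix $\kappa$ with $X\cap Z=\emptyset$. For every cylinder we then have
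\begin{equation}\label{34}
\big|(z(\xi)+hb(\xi))^{-1}\big|\le Ch^{-3/2},\qquad\xi\in X\cap\cal O .
\end{equation}

{\it Step 3: localization.} Suppose that $L(\kappa+ih^{-1}e)$ annihilates a nonzero function $\sum\psi_ne^{in\cdot x}\in H^m(\T)$. Put $u(h(n+\kappa))=\psi_n$ and normalize by $\|u\|=1$. From now on norms and $O$-symbols refer to $\ell_2(X)$. Multiplying the equation by $h^m$, we get
$$
\|P_eu+h\Op(Q)u\|\le Ch^2\|(1+|\xi|)^mu\| .
$$
Only the boundedness of the coefficients with $|\gamma|\le m-2$ is used here. By \eqref{12}, $(1+|\xi|)^m|y|\le C(|P_e(\xi)y|+|y|)$ for $y\in\C^N$. Hence, for small $h$,
$$
(1+|\xi|)^mu=O(1),\qquad P_eu=O(h).
$$
Away from $\Gamma$ the matrix $P_e$ is uniformly bounded below, so
\begin{equation}\label{35}
\Big(1-\sum\eta_j\Big)u=O(h).
\end{equation}

Fix one cylinder $\cal O$ with its cutoff $\eta$. Since $|\eta(\xi)-\eta(\xi-hn)|\le Ch|n|$, the commutator of $\eta$ with $\Op(Q)$ sends $u$ to $O(h)$. Thus
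$$
P_e\,\eta u+h\Op(Q)\,\eta u=O(h^2).
$$
In this relation we may multiply $Q$ by a cutoff equal to one on $\overline{\cal O}$. After that $Q$ and $B=FQG$ belong to ${\cal S}(\R^3)$.

Put $w=K\eta u$. The second identity in \eqref{31} gives
\begin{equation}\label{36}
\eta u=Gw+O(h).
\end{equation}
Multiply the localized equation by $F$. The first identity in \eqref{31} and Lemma \ref{l23} yield
\begin{equation}\label{37}
zw+h\Op(B)w=O(h^2).
\end{equation}
In particular, $zw=O(h)$.

{\it Step 4: conjugation.} Let $\widetilde w=\Op(T)w$. By \eqref{37} and Lemma \ref{l23},
$$
(z+hb)\widetilde w=h\Op(R)w+O(h^2),\qquad R=\nabla z\cdot D_xT-TB+bT .
$$
By \eqref{32}, $R(x,\pi(\xi))=0$. The symbols $T$ and $b$ take the same values at $\xi$ and at $\pi(\xi)$, so
$$
R(x,\xi)=\big(\nabla z(\xi)-\nabla z(\pi(\xi))\big)\cdot D_xT-T\big(B(x,\xi)-B(x,\pi(\xi))\big).
$$
Now \eqref{33} shows that $|R_n(\xi)|\le c_n|z(\xi)|$ on $\cal O$, with $\sum c_n<\infty$. As $w$ is supported in $\cal O$, we obtain $\|\Op(R)w\|\le C\|zw\|\le Ch$. Therefore
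$$
(z+hb)\widetilde w=O(h^2).
$$

By \eqref{34}, the restriction of $\widetilde w$ to $\cal O$ is $O(h^{1/2})$. Its restriction to the complement of $\cal O$ involves only the coefficients $T_n$ with $|n|\ge c/h$, and so it is $O(h^2)$. By Lemma \ref{l23},
$$
w=\Op(T^{-1})\widetilde w+O(h)=O(h^{1/2}).
$$
Together with \eqref{36} and \eqref{35} this gives $u=O(h^{1/2})$. For small $h$ this contradicts $\|u\|=1$.
\end{proof}

\section{Proof of Theorem \ref{t11}}

For a set $I$ of $N$ rows let $P_I$ be the corresponding square submatrix of $P$. Write $\det P_I=p\,q_I$. By \eqref{12}, $p$ has no zeros in $\R^3\setminus\{0\}$. The homogeneous polynomials $q_I$ have no common factor, so their common zeros lie on finitely many complex lines through the origin. The imaginary parts of the points of one such line lie in a real plane. Hence we can choose $e$ as in Lemma \ref{l22} so that, in addition, the $q_I$ have no common zero on $\R^3+ie$.

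Then $\Gamma=\Gamma_e$, and condition 1) of Theorem \ref{t31} holds with $z(\xi)=p(\xi+ie)$.

Let $\xi_0\in\Gamma$ and $\zeta_0=\xi_0+ie$. Take $I$ with $q_I(\zeta_0)\ne0$. The gradient of $\det P_I$ at $\zeta_0$ equals $q_I\nabla p\ne0$, so $P_I(\zeta_0)$ has rank $N-1$. Thus $\ker P(\zeta_0)$ is spanned by one vector $y^0$. Choose an index $l$ with $y^0_l\ne0$ and put $Ky=y_l$.

Let $F$ be the $l$-th row of $q_I^{-1}\operatorname{adj}P_I$ at $\xi+ie$, completed by zeros in the positions outside $I$. Then $FP_e=zK$ near $\xi_0$. The map $y\mapsto(Ky,P_e(\xi)y)$ is injective at $\xi_0$, so near $\xi_0$ it has a smooth left inverse $(G,H)$. This is condition 2).

The symbol $B=FQG$ is now scalar. Apply Lemma \ref{l24} with $g=B$. Then $T=e^\ph$ and $b=g_0$ satisfy condition 3). By Theorem \ref{t31} and Lemma \ref{l21}, $L$ is injective on $H^m(\R^3)$.

For $N'=N$ the same applies to $L-\lambda$ for every $\lambda\in\C$. Absolute continuity in the self-adjoint case follows from the fact quoted at the beginning of Section 2. \qed

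\medskip
Corollary \ref{c13} follows at once: after multiplication by $\rho/a$, the equation ${\cal E}u=\lambda u$ has the form $Lu=0$ with the principal symbol $P(\xi)$.

\section{Proofs of Theorems \ref{t12} and \ref{t14}}

We first use the standard elliptic extension of the Maxwell operator, cf.\ \cite{BS}. For $U=(u,v)$ and a pair of scalar functions $f=(f_1,f_2)$ put
$$
\widehat{\cal M}(U,f)=\Big(M^{-1}(i\rot v,-i\rot u)+\nabla f,\ -\div(MU)\Big),
$$
where $\nabla$ and $\div$ act on each member of a pair. This operator is symmetric in $L_2(M\,dx)\oplus L_2$. It is elliptic, because the $2\times2$ matrix formed by the values $\xi\cdot M_{ab}\xi$ of the four blocks of $M$ is positive definite for real $\xi\ne0$. So it is self-adjoint on $H^1$, and this is its maximal domain.

The operator $\cal M$ is the part of $\widehat{\cal M}$ in $J\oplus\{0\}$. Hence the domain of $\cal M$ lies in $H^1$, and $\cal M$ has no singular continuous spectrum. It remains to show that ${\cal M}U=\lambda U$ implies $U=0$.

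\begin{proof}[Proof of Theorem \ref{t12} a)]
The equation expresses $\rot u$ and $\rot v$ linearly through $U$. The matrices $i\im\er$, $i\im\mu$, $\chi$ and $\chi^*$ are antisymmetric, so each acts as a cross product with a vector field $g$. Since
$$
\div(g\times u)=u\cdot\rot g-g\cdot\rot u,
$$
the divergence conditions express $\div(\er_0u)$ and $\div(\mu_0v)$ linearly through $U$ as well. All the coefficients belong to $C^8(\T)$.

Thus $U$ solves a system \eqref{11} with $m=1$, $N=6$, $N'=8$ and
$$
P(\zeta)(u,v)=(\zeta\times u,\ \zeta\cdot\er_0u,\ \zeta\times v,\ \zeta\cdot\mu_0v).
$$
The nonzero maximal minors of $P$ are $\pm\zeta_j\zeta_l(\zeta\cdot\er_0\zeta)(\zeta\cdot\mu_0\zeta)$, $j,l=1,2,3$. Hence \eqref{12} holds and $p=(\zeta\cdot\er_0\zeta)(\zeta\cdot\mu_0\zeta)$. Nondegenerate quadratic forms in three variables are irreducible, and these two are not proportional. By Theorem \ref{t11}, $U=0$.
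\end{proof}

In the remaining two proofs we take $e$ from Lemma \ref{l22} for the polynomial $\zeta\cdot\zeta$. We write
$$
\zeta=\xi+ie,\qquad z=\zeta\cdot\zeta,\qquad d=\zeta\cdot D_x,
$$
so that $\nabla z\cdot D_x=2d$. In both cases $\Gamma=\{z=0\}$. By Lemma \ref{l21}, it suffices to check conditions 2) and 3) of Theorem \ref{t31}.

\begin{proof}[Proof of Theorem \ref{t12} b)]
Replace $v$ by $e^{i\theta}v$. The equations become
$$
D\times U-A(x)U=0,\qquad D\cdot U+\sum_jM_2^{-1}(D_jM_2)U_j=0 .
$$
Here $U_j=(u_j,v_j)$, the $2\times2$ matrices $A$ and $M_2$ act on pairs, and $M_2$ is real, symmetric and positive definite. On each member of the pair the principal symbol is $y\mapsto(\zeta\times y,\zeta\cdot y)$. Let $\omega=\bar\zeta/|\zeta|^2$ and put, again for each member,
$$
Ky=\omega\cdot y,\quad Gw=w\zeta,\quad F(f,g)=g-\omega\cdot(\zeta\times f),\quad H(f,g)=-\omega\times f .
$$
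Since $\omega\cdot\zeta=1$, the double cross product formula gives \eqref{31}. The matrix $A$ drops out of $B$ because $\zeta\times\zeta=0$. We get $B=M_2^{-1}dM_2$.

Let $S=M_2^{1/2}$ and $T=T_1S$. Then
$$
2\,dT-TB=\big(2\,dT_1-T_1B_1\big)S,\qquad B_1=S^{-1}dS-(dS)S^{-1}.
$$
The $2\times2$ matrix $B_1$ is antisymmetric. Hence $B_1=C_0^{-1}\diag(g,-g)C_0$ with a constant matrix $C_0$ and a scalar symbol $g$. Take $\ph$ from Lemma \ref{l24}. Then
$$
T=\diag(e^\ph,e^{-\ph})\,C_0S,\qquad b=\diag(g_0,-g_0)
$$
satisfy condition 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t14}]
We absorb the spectral parameter into $V$. Take $F=G=K=I_2$ and $H=0$. Then
$$
B=-2A\cdot\zeta+\sigma\cdot(\nabla W\times\zeta).
$$
For $\xi\in\Gamma$ the vectors $\xi$, $e$, $\nu=\xi\times e$ form a positively oriented orthonormal basis. On a short arc of $\Gamma$ choose a smooth unitary matrix $S(\xi)$ such that conjugation by $S$ takes $\sigma\cdot\xi$, $\sigma\cdot e$, $\sigma\cdot\nu$ to $\sigma_1$, $\sigma_2$, $\sigma_3$. With $E=(\sigma_1+i\sigma_2)/2$ we find
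$$
SBS^{-1}=-2A\cdot\zeta-(dW)\sigma_3+2(\nu\cdot DW)E .
$$
Let $g=-2A\cdot\zeta$. By Lemma \ref{l24} we can solve
$$
2\,d\ph=g-g_0,\qquad df=-\nu\cdot De^{-W},
$$
since the right-hand side of the second equation has zero mean. Using $E^2=0$ and $e^{-\sigma_3W/2}Ee^{\sigma_3W/2}=e^{-W}E$, we see that
$$
T=e^\ph(I_2+fE)\,e^{-\sigma_3W/2}S,\qquad b=g_0I_2
$$
satisfy \eqref{32}. As $(I_2+fE)^{-1}=I_2-fE$, both $T$ and $T^{-1}$ belong to $\cal S$.
\end{proof}

\section{Proof of Theorem \ref{t15}}

1) For every $n\ge1$ there is a map $Y_n:S^2\to\R^4$ whose components are spherical harmonics of degree $n$ and
\begin{equation}\label{61}
cn^{-3/2}\le|Y_n|\le Cn^{1/2}.
\end{equation}
Indeed, by the addition theorem there is a vector $y$ of $2n+1$ real harmonics of degree $n$ with $|y|=1$ and $|\nabla y|^2=n(n+1)$. Put $Y_n=\Xi y$, where $\Xi$ is a $4\times(2n+1)$ matrix with independent standard Gaussian entries. With probability at least $1/2$ we have $|\Xi|\le Cn^{1/2}$, and then $Y_n$ has Lipschitz constant at most $C_1n^{3/2}$.

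Take a net on $S^2$ of mesh $\delta/(C_1n^{3/2})$ with $O(n^3\delta^{-2})$ points. At each point $|Y_n|<2\delta$ has probability $O(\delta^4)$. For $\delta=cn^{-3/2}$ with small $c$ these probabilities add up to less than $1/2$. This proves \eqref{61}. By Bernstein's inequality, the derivatives of $Y_n$ of order $l$ are $O(n^{l+1/2})$.

2) Fix an integer $q>16+12k$. Constants below may depend on $q$. Let $r=|x|$, $r_0=1/2$ and $r_j=2-j^{-1/2}$ for $j\ge1$. Put $w_j(r)=c_jr^{-j^2-1}$, where $c_1=1$ and $w_{j+1}(r_j)=w_j(r_j)$. On the shell $\Sigma_j=\{r_j\le r\le r_{j+1}\}$, $j\ge2$, the functions $w_{j-1}$, $w_j$, $w_{j+1}$ are comparable, and they do not exceed $C\exp(-cj^{3/2})$.

For $j\ge1$ take $\eta_j\in C_0^\infty(r_{j-1},r_{j+2})$ equal to one on $[r_j,r_{j+1}]$, with $\eta_j^{(l)}=O(j^{3l/2})$. Set
$$
u_j=\eta_j(r)\,w_j(r)\,Y_{j^2}(x/r).
$$
Let $u_0$ be a smooth function supported in $r<r_2$ and equal to $(x_1^{2q-2},0,0,0)$ for $r\le r_1$. Define
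$$
u=\Big(\sum_ju_{3j},\ \sum_ju_{3j+1},\ \sum_ju_{3j+2}\Big).
$$
The terms of each sum have disjoint supports. The function $u:\R^3\to\R^{12}$ is smooth and vanishes for $r\ge2$.

Since $w_jY_{j^2}$ is harmonic,
$$
\Delta^qu_j=\Big((\dd_r^2-2j^2r^{-1}\dd_r)^q\eta_j\Big)\,w_jY_{j^2}.
$$
Let $\Phi$ be the column of all derivatives of $u$ of order $2q-2$. On $\Sigma_j$, $j\ge2$, we obtain
$$
|\dd^\gamma\Delta^qu|\le Cj^{7q/2+1+2|\gamma|}w_j,\qquad
|\dd^\gamma\Phi|\le Cj^{4q-3+2|\gamma|}w_j,\qquad
|\Phi|\ge cj^{4q-7}w_j .
$$
The last bound follows by computing $\dd_r^{2q-2}u_j$ and using \eqref{61}. The same computation for $j=1$ and the choice of $u_0$ show that $\Phi\ne0$ in the whole ball $r<2$. In this ball define the smooth matrix
$$
a=|\Phi|^{-2}(\Delta^qu)\,\Phi^T .
$$
On $\Sigma_j$ we have $|\dd^\gamma a|\le Cj^{8-q/2+6|\gamma|}$. By the choice of $q$, the extension of $a$ by zero belongs to $C^k(\R^3)$. It satisfies $\Delta^qu=a\Phi$ in $\R^3$.

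3) For all multi-indices $\gamma$ of even length at most $2q-2$ put
$$
y_\gamma=\dd^\gamma\Delta^{q-1-|\gamma|/2}u .
$$
For $\gamma\ne0$ choose $\gamma'\le\gamma$ with $|\gamma'|=2$. Then
$$
-\Delta y_\gamma+\dd^{\gamma'}y_{\gamma-\gamma'}=0\quad(\gamma\ne0),\qquad
-\Delta y_0+a\,(y_\gamma)_{|\gamma|=2q-2}=0 .
$$
This is a system $L_0y=(P_0(D)+V_0)y=0$. The symbol $P_0(\xi)$ is triangular with $|\xi|^2$ on the diagonal. Both $y$ and $V_0\in C^k$ are supported in the ball $r\le2$.

Extend $V_0$ periodically with respect to $5\mathbb Z^3$. The function $y$ remains a solution. The operator
$$
\begin{pmatrix}0&L_0^*\\L_0&0\end{pmatrix}
$$
is elliptic, self-adjoint on $H^2$ and of the required form. It has the compactly supported eigenfunction $(y,0)$. \qed

\end{document}
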